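\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cor*}{Corollary}
\newtheorem*{hyp}{Hypothesis $\mathscr S$}

\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Zt}{\mathscr Z_t}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\title[Subsequences of Ordinates Without the Riemann Hypothesis]
{The Distribution Modulo One of Subsequences of Ordinates of Zeta Zeros Without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G_{[a,b]}$ be the sequence of ordinates $\g>0$ of those zeros $\rho$ of the Riemann zeta function, of multiplicity $m_\rho$, for which
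\[
\frac{\log\big(|\zeta^{(m_\rho)}(\rho)|/(\log\g)^{m_\rho}\big)}{\sqrt{\frac12\log\log\g}}\in[a,b].
\]
\c{C}i\c{c}ek and Gonek proved that it is uniformly distributed modulo one if the Riemann hypothesis and a spacing hypothesis hold. We remove the Riemann hypothesis, and we replace the spacing hypothesis by a weaker one that is necessary and sufficient for these sequences to be uniformly distributed with their Gaussian densities. With no hypothesis at all, we show that each subinterval of $[0,1]$ receives at least $67.25\%$ of its expected number of terms, and that $\alpha\G_{[a,b]}$ is uniformly distributed for all $\alpha$ outside a set of Hausdorff dimension zero. In these two results, at height $T$, the interval $[a,b]$ may lie at distance $o(\sqrt{\log\log T})$ from the origin, and $(b-a)\sqrt{\log\log T}$ may tend to infinity arbitrarily slowly.
\end{abstract}

\maketitle

\section{Introduction}

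By work of Rademacher~\cite{Rad}, made unconditional by Elliott~\cite{Ell}, the ordinates of the nontrivial zeros $\rho=\beta+i\g$ of the zeta function are uniformly distributed modulo one. \c{C}i\c{c}ek and Gonek~\cite{CG} showed that this property survives when the zeros are selected by the size of $\zeta'(\rho)$, assuming both the Riemann hypothesis and a hypothesis on small gaps. Here we dispense with the first assumption, weaken the second, and obtain results that need neither.

Zeros are counted with multiplicity, $m_\rho$ is the multiplicity of $\rho$, and $N(T)\sim\frac T{2\pi}\log T$ is the number of zeros with $0<\g\le T$. For $\g>0$ put
\[
\cL(\rho)=\frac{\log\big(|\zeta^{(m_\rho)}(\rho)|/(\log\g)^{m_\rho}\big)}{\sqrt{\frac12\log\log\g}} .
\]
For $-\infty\le a<b\le\infty$ we study the nondecreasing sequences
\[
\G_{[a,b]}=\{\g>0:\cL(\rho)\in[a,b]\},\qquad
\G^*_{[a,b]}=\{\g>0:\cL(\rho)\in[a,b],\ m_\rho=1,\ \beta=\tfrac12\}.
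\]
On the Riemann hypothesis these are the sequences of~\cite{CG}. Let $N_{[a,b]}(T)$ count the terms $\g\le T$ of $\G_{[a,b]}$. For an interval $I\subset[0,1]$ of length $|I|>0$, let $N_{[a,b]}(T;\alpha,I)$ count those for which the fractional part $\{\alpha\g\}$ lies in $I$. A star indicates the same count for $\G^*_{[a,b]}$. Write
\[
\Phi(a,b)=\frac1{\sqrt{2\pi}}\int_a^be^{-x^2/2}\,dx .
\]
When $a$ and $b$ depend on $T$, uniform distribution means that the discrepancy of the terms up to $T$ tends to zero.

List all positive ordinates as $\g_1\le\g_2\le\cdots$. The spacing hypothesis $\mathscr H_\delta$ of~\cite{CG}, where $0<\delta\le1$, asserts that
\[
\limsup_{T\to\infty}\frac1{N(T)}\#\Big\{n:\g_n\le T,\ \g_{n+1}-\g_n\le\frac\lambda{\log T}\Big\}\ll\lambda^\delta\qquad(0<\lambda<1).
\]
Hejhal~\cite{Hej} and \c{C}i\c{c}ek~\cite{Cic} proved that $\cL(\rho)$ is asymptotically normal under the Riemann hypothesis and an assumption of this kind. The main theorem of~\cite{CG} states that the Riemann hypothesis and $\mathscr H_\delta$ together imply the uniform distribution of $\G_{[a,b]}$ and $\G^*_{[a,b]}$, provided that $\Phi(a,b)\gg1$ and $\max(|a|,|b|)\ll(\log\log\log T)^{1/2-\e}$.

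We begin with an unconditional counting theorem in a much wider range. Call $[a,b]=[a(T),b(T)]$ \emph{admissible} if
\begin{equation}\label{adm}
(b-a)\sqrt{\log\log T}\to\infty\qquad\text{and}\qquad\min_{a\le x\le b}|x|=o\big(\sqrt{\log\log T}\big).
\end{equation}
Every interval with $\Phi(a,b)\gg1$ is admissible, and every admissible interval has $\Phi(a,b)=(\log T)^{-o(1)}$. Let
\[
C_0=\frac32-\frac1{\sqrt2}\cot\frac1{\sqrt2}=0.6725\ldots .
\]

\begin{theorem}\label{thm1}
Fix a real $\alpha\ne0$ and an interval $I\subset[0,1]$. If $[a,b]$ is admissible, then, unconditionally,
\begin{equation}\label{lower}
N^*_{[a,b]}(T;\alpha,I)\ge(C_0-o(1))\,|I|\,\Phi(a,b)\,N(T)
\end{equation}
and
\begin{equation}\label{upper}
N_{[a,b]}(T;\alpha,I)\le|I|\big(\Phi(a,b)+(1-C_0)\Phi(b,\infty)\big)N(T)+o(N(T)).
\end{equation}
\end{theorem}

\begin{cor*}
For fixed $a<b$ the sequences $\G_{[a,b]}$ and $\G^*_{[a,b]}$ have positive lower density among the ordinates and are dense modulo one. If $b=\infty$, the upper limit of the discrepancy of either sequence is at most $(1-\sqrt{C_0})/(1+\sqrt{C_0})<0.099$.
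\end{cor*}

For $I=[0,1]$ and $[a,b]=[-\infty,\infty]$, inequality \eqref{lower} is the recent theorem on simple critical zeros of~\cite{AF}, reproved by Lamzouri~\cite{Lam}. In that special case the constant has since been raised slightly; see~\cite{Kna}.

For exact uniform distribution we use the following hypothesis. Let $d(\rho)>0$ be the distance in $\mathbb C$ from $\rho$ to the nearest nontrivial zero situated at a different point.

\begin{hyp}
For every fixed $\e>0$,
\[
\#\Big\{\rho:0<\g\le T,\ d(\rho)\le\frac{\exp(-\e\sqrt{\log\log T})}{\log T}\Big\}=o(N(T)).
\]
\end{hyp}

This follows from $\mathscr H_\delta$. Unlike $\mathscr H_\delta$, it places no restriction on multiple zeros, or on gaps such as $(\log T)^{-1}(\log\log T)^{-100}$. Our main theorem is as follows. Like all our results, it does not assume the Riemann hypothesis.

\begin{theorem}\label{thm2}
The following statements are equivalent.
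\begin{enumerate}
\item[(i)] Hypothesis $\mathscr S$ holds.
\item[(ii)] $N_{[a,b]}(T)\sim\Phi(a,b)N(T)$ for all fixed $a<b$.
\item[(iii)] For each fixed real $\alpha\ne0$ we have, uniformly in $a$, $b$ and $I$,
\[
N_{[a,b]}(T;\alpha,I)=|I|\,\Phi(a,b)\,N(T)+o(N(T)).
\]
\end{enumerate}
In particular, $\mathscr S$ implies that $\G_{[a,b]}$ is uniformly distributed modulo one whenever $\Phi(a,b)\gg1$. Hypothesis $\mathscr H_\delta$ by itself implies this for both $\G_{[a,b]}$ and $\G^*_{[a,b]}$.
\end{theorem}

One would most like to prove the uniform distribution of $\G_{[a,b]}$ with no hypothesis. We have not done so, and Theorem~\ref{thm2} shows that any proof which also gave the expected densities would establish $\mathscr S$. We can, however, prove it for nearly every dilation, throughout the range \eqref{adm}.

\begin{theorem}\label{thm3}
There is a set $\mathcal E\subset\mathbb R$ of Hausdorff dimension zero such that, for every $\alpha\notin\mathcal E$ and every admissible $[a,b]$, the sequences $\alpha\G_{[a,b]}$ and $\alpha\G^*_{[a,b]}$ are uniformly distributed modulo one.
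\end{theorem}

\c{C}i\c{c}ek and Gonek also treat the numbers $\g(\log T)/2\pi$, under their two hypotheses and a conjectural bound for $\sum_{\g\le T}x^{i\g}$. All three assumptions can be dropped if a very thin set of $T$ is omitted.

\begin{theorem}\label{thm4}
There is a set $\mathcal F$ with $\operatorname{meas}(\mathcal F\cap[2,X])\ll(\log X)^8$ such that the following holds for every admissible $[a,b]$. As $T\to\infty$ outside $\mathcal F$, the discrepancy modulo one of the numbers $\g(\log T)/2\pi$ with $\g\in\G_{[a,b]}$ and $\g\le T$ tends to zero. The same is true for $\G^*_{[a,b]}$.
\end{theorem}

Our method is to examine the zeros near a point $\frac12+it$, with $t$ weighted by a short Dirichlet polynomial that prescribes the size of $\zeta$. Polynomials that localize a prime sum in this way were used by Arguin, Bourgade and Radziwi\l\l~\cite{ABR}. They also appear in the work of Hagen and Heap~\cite{HH}, who extend Selberg's central limit theorem to $o(\sqrt{\log\log T})$ standard deviations. We construct ours differently, by averaging over vertical shifts. We control $\zeta$ with a mollifier, following Selberg and Radziwi\l\l--Soundararajan~\cite{RS}. Isolated critical zeros are detected by a weighted form of Montgomery's calculation~\cite{Mon} and a local version of the inequality of~\cite{AF,Lam}, adapted so that nearly coincident zeros are treated as multiple ones. The idea of weighting a statistic of zeros by a prime sum to obtain a Gaussian lower bound comes from~\cite{RS2}; see also~\cite{FGM}. In contrast to~\cite{CG}, we need no transcendence theory.

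We write $e(u)=e^{2\pi iu}$, $\widehat f(\xi)=\int f(x)e(-\xi x)\,dx$ and $\log^+x=\max(0,\log x)$. The letters $c$ and $C$ stand for positive absolute constants whose values may vary.

\section{Proof of Theorem~\ref{thm1}}

Set
\[
L=\log T,\qquad V=\tfrac12\log L,\qquad\varphi(v)=(2\pi V)^{-1/2}e^{-v^2/2V}.
\]
Let $\nu(\rho)$ be the number of zeros within distance $1/\log\g$ of $\rho$. We measure the effect of these neighbours by
\[
\cC(\rho)=\frac1{\sqrt{\frac12\log\log\g}}\sum_{\rho'\ne\rho}\log^+\frac1{|\rho-\rho'|\log\g}\ \ge0,
\]
where $\rho'$ runs, with multiplicity, over the zeros at points other than $\rho$. Everything rests on the next lemma, which is proved in Section~\ref{sec:main}.

\begin{lem}\label{main}
Fix $\alpha\neq0$ and $I$. Let $v$ and $D$ be real functions of $T$ such that
\begin{equation}\label{vD}
D\to\infty,\qquad D(|v|+D)=o(V),
\end{equation}
and put $\Psi=D\varphi(v)$. Among the zeros with $T<\g\le2T$ and $\{\alpha\g\}\in I$,
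\begin{enumerate}
\item[(a)] at least $(1-o(1))|I|\Psi TL/2\pi$ satisfy $v<(\cL(\rho)+\cC(\rho))\sqrt V<v+D$ and $\nu(\rho)\le D$;
\item[(b)] at least $(C_0-o(1))|I|\Psi TL/2\pi$ are simple, lie on the critical line, and satisfy $v<\cL(\rho)\sqrt V<v+D$.
\end{enumerate}
\end{lem}

Let $[a,b]$ be admissible and let $x_0=\min_{[a,b]}|x|$. Discarding the part of $[a,b]$ where $|x|>x_0+V^{1/4}$ multiplies $\Phi(a,b)$ by $1+o(1)$. So in proving \eqref{lower} we may suppose that $a,b=o(\sqrt V)$. Divide $[a\sqrt V,b\sqrt V]$ into intervals $[v,v+D]$ of equal length, with $D\to\infty$ so slowly that \eqref{vD} holds for all of them. Then $D\varphi(v)\sim\Phi(v/\sqrt V,(v+D)/\sqrt V)$. Since Lemma~\ref{main} holds for every choice of the function $v(T)$, it holds uniformly over these intervals.

Summing part (b) gives the analogue of \eqref{lower} for $T<\g\le2T$. We apply this to the ranges $(T/2^j,T/2^{j-1}]$ with $1\le j\le J$, and let $J\to\infty$ after $T\to\infty$. This proves \eqref{lower}, even with the strict inequalities $a<\cL(\rho)<b$.

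Part (a) leads in the same way to the following limit law.

\begin{lem}\label{joint}
Fix $\alpha\ne0$, and choose $\rho$ uniformly among the zeros with $0<\g\le T$. Then $(\{\alpha\g\},\cL(\rho)+\cC(\rho))$ converges in distribution to the product of the uniform law on $[0,1]$ and the standard normal law. Moreover, if $\omega(T)\to\infty$, then $\nu(\rho)\le\omega(T)$ with probability $1-o(1)$.
\end{lem}

\begin{proof}
The summation just described shows that each fixed rectangle $I\times(a,b)$ has probability at least $|I|\Phi(a,b)-o(1)$. As the total probability is one, the first assertion follows. For the second, take $I=[0,1]$, $(a,b)=\mathbb R$ and $D\le\omega(T)$.
\end{proof}

Since $\cC(\rho)\ge0$, Lemma~\ref{joint} gives
\[
N_{[a,\infty]}(T;\alpha,I)\le|I|\Phi(a,\infty)N(T)+o(N(T)).
\]
By \eqref{lower}, at least $C_0|I|\Phi(b,\infty)N(T)-o(N(T))$ of the zeros counted here have $\cL(\rho)>b$. Both estimates are uniform in $a$ and $b$ by monotonicity, and subtracting gives \eqref{upper}.

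The first claim of the corollary is immediate from \eqref{lower}. If $b=\infty$ and $|I|=\theta$, apply the theorem to $I$ and to its complement. The proportion of terms falling in $I$ is then at most $\theta/(\theta+C_0(1-\theta))+o(1)$, and a corresponding bound holds for the complement. These bounds are uniform in $I$, again by monotonicity. The second claim follows because
\[
\max_{0\le\theta\le1}\Big(\frac\theta{\theta+C_0(1-\theta)}-\theta\Big)=\frac{1-\sqrt{C_0}}{1+\sqrt{C_0}} .
\]

\section{Proof of Lemma~\ref{main}}\label{sec:main}

By \eqref{vD} we have $v=o(V)$, $\Psi=L^{-o(1)}\le1$, and $\varphi(u)\sim\varphi(v)$ for $v\le u\le v+D$. It suffices to prove the lemma with the interval $(v,v+D)$ in (a) and (b) enlarged to
\begin{equation}\label{enlarged}
(v-\sqrt D,\ v+D+\sqrt D),
\end{equation}
since we may then replace $v$ and $D$ by $v+\sqrt D$ and $D-2\sqrt D$.

We use a single smoothing kernel,
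\[
k(z)=c_0\prod_{j\ge1}\Big(\frac{\sin a_jz}{a_jz}\Big)^2,\qquad a_j=\frac{\pi j^{-5/4}}{\zeta(5/4)},
\]
with $c_0$ chosen so that $\int_{\mathbb R}k=1$. It is even and entire, nonnegative on $\mathbb R$, and positive on $[-1,1]$. The bound $|\sin z/z|\le e^{|\Im z|}\min(1,1/|z|)$ gives
\begin{equation}\label{kernel}
k(z)\ll\exp\big(2\pi|\Im z|-c|z|^{4/5}\big).
\end{equation}
Thus $\widehat k$ is smooth and supported in $[-1,1]$.

We also record that, for $0<\delta\le1$, $\tau\ge0$ and $j=1,2$,
\begin{equation}\label{mertens}
\sum_p\frac{\min(1,\tau\log p)^j}{p^{1+\delta}}\ll\min\big((\tau/\delta)^j,\ \log(2+\tau/\delta)\big).
\end{equation}
The first bound holds because $\sum_p(\log p)^jp^{-1-\delta}\ll\delta^{-j}$. The second follows from Mertens' estimates on splitting the sum at $e^{1/\tau}$ and $e^{1/\delta}$.

\subsection{A random model}
Let the $U(p)$ be independent and uniformly distributed on the unit circle, and extend $U$ completely multiplicatively to the positive rationals. Put
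\[
P(x)=\sum_{p\le T}U(p)p^{-1/2-2\pi ix/L},\qquad Y=\Re P(0).
\]
In what follows $Z$ denotes any finite sum $\sum_pZ_p$, where $Z_p$ is a bounded complex function of $U(p)$ with mean zero. We set
\[
b_p=\sqrt p\,\sup|Z_p|,\qquad\cN(Z)=\sum_{p\le T}\frac{b_p}p+\sum_p\frac{b_p^2}p .
\]
Note that $\cN(\lambda Z)\ll(1+|\lambda|^2)\cN(Z)$ and $\cN(Z+Z')\le2\cN(Z)+2\cN(Z')$.

\begin{lem}\label{local}
For $|u|\le V$ we have
\begin{equation}\label{localbound}
\E\exp\big(-2|Y-u|+|Z|\big)\ll\varphi(u)e^{C\cN(Z)}.
\end{equation}
Moreover, $\mathbb P(v\le Y<v+D)\sim\Psi$.
\end{lem}

\begin{proof}
Let $\kappa=u/V$ and $z=\kappa+2\pi i\xi$ with $|\xi|\le1$. Suppose first that $Z$ is real. For $p\le T$,
\[
\Big|\E\exp\Big(\frac{z\Re U(p)}{\sqrt p}+Z_p\Big)\Big|\le\exp\Big(\frac{\Re z^2}{4p}+O\Big(p^{-3/2}+\frac{b_p+b_p^2}p\Big)\Big).
\]
This follows from Taylor's theorem if $b_p\le\sqrt p$, and is trivial otherwise. Likewise $\E e^{Z_p}\le\exp(Cb_p^2/p)$ for $p>T$. Hence
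\begin{equation}\label{mgf}
\E e^{zY+Z}\ll\exp\big(\tfrac12V\kappa^2-2\pi^2V\xi^2+C\cN(Z)\big).
\end{equation}
For every real $y$, Fourier inversion now gives
\begin{equation}\label{inv}
\E\big[k(Y-y)e^{\kappa(Y-u)+Z}\big]=e^{-\kappa u}\int\widehat k(\xi)e(-\xi y)\,\E e^{zY+Z}\,d\xi\ll\varphi(u)e^{C\cN(Z)}.
\end{equation}
The same bound therefore holds with $\one_{|Y-y|\le1}$ in place of $k(Y-y)$. Since $|\kappa|\le1$, summing over $y\in u+\mathbb Z$ with weights $e^{-|y-u|}$ proves \eqref{localbound} with $Z$ in place of $|Z|$. The general case follows from $e^{|Z|}\le\sum_{j=0}^3\exp(2\Re(i^jZ))$.

Now take $u=v$ and $Z=0$, so that $\kappa=o(1)$. By \eqref{mgf}, the range $|\xi|>V^{-1/3}$ contributes $o(\varphi(v))$ to \eqref{inv}. In the remaining range $z=o(1)$, so Taylor's theorem gives $\E e^{zY}=(1+o(1))e^{Vz^2/2}$. As $D=o(\sqrt V)$, the left side of \eqref{inv} is $(1+o(1))\varphi(v)$ uniformly for $v\le y\le v+D$. Integrate over these $y$. By \eqref{kernel} and the bound for $\one_{|Y-y|\le1}$, replacing $\int_v^{v+D}k(Y-y)\,dy$ by $\one_{v\le Y<v+D}$ costs $O(\varphi(v))=o(\Psi)$. On this event $e^{\kappa(Y-v)}=1+o(1)$, and the second assertion follows.
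\end{proof}

A \emph{polynomial of height at most $X$} is a sum $F=\sum_rc_rU(r)$ over rationals $r=m/n$ with $m,n\le X$. We write
\[
F(t)=\sum_rc_rr^{-it},\qquad\|F\|=\sum_r|c_r|\le X^2\,\E|F| .
\]
Let $\chi=\one_{v\le Y<v+D}$ and $\Delta=\min(|Y-v|,|Y-v-D|)$.

\begin{lem}\label{weight}
There is a real-valued polynomial $A$ of height $T^{o(1)}$ such that
\begin{equation}\label{Aclose}
\E(A-\chi)^2+\E(A-\chi)^4=o(\Psi)
\end{equation}
and, for every $Z$,
\begin{equation}\label{Aexp}
\E\big[A^2e^{|Z|}\big(1+e^{2(Y-v-D)}+e^{2(v-Y)}\big)\big]\ll\Psi e^{C\cN(Z)}.
\end{equation}
\end{lem}

\begin{proof}
Consider the entire function
\[
h(z)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}e^{sz-s^4}\frac{ds}s .
\]
Fix $0<\e<1$. For $u\in\{v,v+D\}$ define
\[
A_u=\iint h\Big(\tfrac12P(x/\e)+\tfrac12\overline{P(x'/\e)}-u\Big)k(x)k(x')\,dx\,dx' .
\]
Interchanging $x$ and $x'$ shows that $A_u$ is real. On expanding $h$ in a power series we get an absolutely convergent series in the $U(m)\overline{U(n)}$. The integration attaches the factor $\widehat k(\frac{\log m}{\e L})\widehat k(\frac{\log n}{\e L})$ to each such term. Hence $A_u$ is a polynomial of height at most $T^\e$.

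The argument of $h$ is $Y-u+W$, where by \eqref{mertens} with $\delta=1/L$,
\[
\cN(W)\ll\log\omega,\qquad\omega=2+(|x|+|x'|)/\e .
\]
Moving the line of integration to $\Re s=-2$ when $Y\ge u$, we find in all cases that
\[
|h(Y-u+W)-\one_{Y\ge u}|\ll e^{-2|Y-u|}\int_{\mathbb R}\exp\big((2+|y|)|W|-y^4/2\big)\,dy .
\]
By H\"older's inequality and \eqref{localbound},
\begin{align*}
\E\big[|h(Y-u+W)-\one_{Y\ge u}|^4e^{6|Y-u|}\big]
&\ll\varphi(u)\int_{\mathbb R}\exp\big(C(1+y^2)\log\omega-y^4/2\big)\,dy\\
&\ll\varphi(v)\exp(C\log^2\omega).
\end{align*}
By \eqref{kernel} this is integrable against $k(x)k(x')$. Thus $A=A_v-A_{v+D}$ satisfies $\E[(A-\chi)^4e^{6\Delta}]\ll_\e\varphi(v)$. Since $D\to\infty$, we can let $\e\to0$ so slowly that
\[
\E\big[(A-\chi)^4e^{6\Delta}\big]\le\sqrt D\,\varphi(v).
\]
The Cauchy--Schwarz inequality and \eqref{localbound} then give
\[
\E\big[(A-\chi)^2e^{2\Delta+|Z|}\big]\ll D^{1/4}\varphi(v)e^{C\cN(Z)}.
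\]
The last two displays imply \eqref{Aclose}. Also $\E[\chi e^{|Z|}]\ll\Psi e^{C\cN(Z)}$, by $O(D)$ applications of \eqref{localbound}. Since $A^2\le2\chi+2(A-\chi)^2$, we obtain \eqref{Aexp}.
\end{proof}

\subsection{Weighted mean values}
For a function $f$ on $[T,2T]$ write
\[
\langle f\rangle=\frac1{T\Psi}\int_T^{2T}f(t)A(t)^2\,dt,
\]
and call $\langle\one_E\rangle$ the \emph{mass} of the set $E$. Observe that $|A(t)|\le\|A\|\le T^{o(1)}$. If $F$ has height $T^{o(1)}$ and $\|F\|\le T^{o(1)}$, termwise integration gives
\begin{equation}\label{short}
\langle F\rangle=\Psi^{-1}\E[A^2F]+O(T^{-1+o(1)}).
\end{equation}
We claim that, for each fixed real $\lambda\ne0$,
\begin{equation}\label{basic}
\langle1\rangle\to1,\qquad\langle(A-1)^2\rangle\to0,\qquad\langle e(\lambda t)\rangle\to0 .
\end{equation}
The first two limits follow from \eqref{short}, \eqref{Aclose}, Lemma~\ref{local} and the inequality $|A(A-1)|\le|A-\chi|+|A-\chi|^2$.

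For the third, note that at most one $r$ occurring in $A^2$ satisfies $|2\pi\lambda-\log r|<T^{-1/2}$, and that this $r$ is not $1$. The other terms contribute $O(T^{-1/2+o(1)})$. The coefficient of the exceptional term is $\E[\chi\overline{U(r)}]+o(\Psi)$. Choose a prime $p$ occurring in $r$, and define $\chi'$ as $\chi$ but with the term of $p$ deleted from $Y$. Then $\E[\chi'\overline{U(r)}]=0$. Also $\chi=\chi'$ unless $\Delta\le1$, an event of probability $O(\varphi(v))=o(\Psi)$. This proves \eqref{basic}.

Next introduce a local coordinate and a mollifier,
\[
s_z=\frac12+it+\frac{2\pi iz}L,\qquad M(s)=\sum_n\frac{\mu(n)}{n^s}\,\widehat k\Big(\frac{100\log n}L\Big).
\]
Let $\mathcal R$ be the set of $z=x-iy$ with $|x|\le L^3$ and $0<y\le L/8\pi$. For these points $\frac12<\Re s_z\le\frac34$.

\begin{lem}\label{zeta}
Let $z=x-iy$ and $z'=x'-iy'$ lie in $\mathcal R$, with $y'\ge1$. Put $\omega=(2+|z|+|z'|)(1+1/y)$. Then
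\begin{gather}
\big\langle|\zeta(s_{z'})M(s_{z'})-1|^2\big\rangle\ll(y')^{-2},\label{moll}\\
\big\langle|\zeta(s_z)M(s_{z'})|^2+e^{-2(v+D)}|\zeta(s_z)|^2+e^{2v}|M(s_{z'})|^2\big\rangle\ll\omega^C.\label{size}
\end{gather}
\end{lem}

\begin{proof}
Let $\zeta_U(z)=\sum_nU(n)n^{-1/2-2\pi iz/L}$, which converges in $L^2(\mathbb P)$. We first show that
\begin{equation}\label{transfer}
\frac1T\int_T^{2T}|\zeta(s_z)F(t)+G(t)|^2dt\le\E|\zeta_U(z)F+G|^2+O(T^{-1/4})
\end{equation}
for polynomials $F$ and $G$ whose heights and norms are at most $T^{1/50}$. We use Selberg's twisted second moment in the form given in \cite[Lemma 4]{RS}: for coprime $m,n\le T$ and $\frac12<\sigma\le1$,
\[
\int_T^{2T}\Big(\frac mn\Big)^{it}|\zeta(\sigma+it)|^2dt=\int_T^{2T}\Big(\frac{\zeta(2\sigma)}{(mn)^\sigma}+\Big(\frac t{2\pi}\Big)^{1-2\sigma}\frac{\zeta(2-2\sigma)}{(mn)^{1-\sigma}}\Big)dt+O\big(T^{1-\sigma+\e}\min(m,n)\big).
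\]
Write $s_z=\sigma+i(t+\tau)$ and $|F|^2=\sum c_rU(r)$, with $r=m/n$ in lowest terms. Since $\tau\ll L^2$, the convexity bound allows us to shift the range of integration by $\tau$. The mean of $|\zeta(s_z)F(t)|^2$ is therefore
\[
\zeta(2\sigma)\sum_r\frac{c_rr^{i\tau}}{(mn)^\sigma}+\frac{\zeta(2-2\sigma)}T\int_T^{2T}\Big(\frac t{2\pi}\Big)^{1-2\sigma}dt\ \sum_r\frac{c_rr^{i\tau}}{(mn)^{1-\sigma}}+O(T^{-1/4}).
\]
The first term equals $\E|\zeta_U(z)F|^2$. The sum in the second term is nonnegative, because it is the integral of $|F|^2$ against a product of Poisson kernels of radii $p^{\sigma-1}$. As $\zeta(2-2\sigma)<0$, the second term may be discarded.

For the cross term we use $\zeta(s_z)=\sum_{n\le T}n^{-s_z}+O(T^{-1/2})$ \cite[Theorem 4.11]{Tit}. Each nonzero frequency that then occurs is $\gg T^{-1/25}$ in size, so the mean of $\zeta F\overline G$ is $\E[\zeta_UF\overline G]+O(T^{-1/4})$. The mean of $|G|^2$ is treated in the same way, and \eqref{transfer} follows.

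It remains to prove \eqref{moll} and \eqref{size} in the random model; the error in \eqref{transfer} is harmless, since $\Psi^{-1}$ and $e^{|v|+D}$ are $L^{o(1)}$. Let
\[
\ell(z)=-\sum_{p\le X}\log\big(1-U(p)p^{-1/2-2\pi iz/L}\big),\qquad X\ge T .
\]
Then $e^{\ell(z)}\to\zeta_U(z)$ in $L^2(\mathbb P)$ as $X\to\infty$, and the estimates below are uniform in $X$. The polynomial corresponding to $M(s_{z'})$ is exactly
\begin{equation}\label{Mrep}
\int e^{-\ell(z'+100u)}k(u)\,du .
\end{equation}

For $W=\ell(z')-\ell(z'+100u)$ we have $b_p\ll p^{-2\pi y'/L}\min(1,|u|\log p/L)$. If $0<|u|\le y'$, then \eqref{mertens} gives $\cN(y'W/u)\ll1$, and $|e^W-1|^2\ll(u/y')^2\exp(3|y'W/u|)$. If $|u|>y'$, then $\cN(W)\ll\log(2+|u|)$, and $|e^W-1|^2\ll(u/y')^2e^{2|W|}$. In both cases \eqref{Aexp} yields
\[
\E\big[A^2|e^W-1|^2\big]\ll\Psi(y')^{-2}(2+|u|)^C .
\]
Integrating against $k(u)$ and using the Cauchy--Schwarz inequality, we obtain \eqref{moll}.

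Finally let $Z(z)=\ell(z)-P(0)$. Here $b_p\ll p^{-1/2}+\min(1,|z|\log p/L)$ for $p\le T$, and $b_p\ll p^{-2\pi y/L}$ for $p>T$. So \eqref{mertens} gives
\[
\cN(Z(z))\ll\log\omega,\qquad\cN(Z(z'+100u))\ll\log\omega+\log(2+|u|).
\]
Since $\Re\ell(z)=Y+\Re Z(z)$, the three bounds in \eqref{size} follow from \eqref{Mrep} and the three terms in \eqref{Aexp}.
\end{proof}

\subsection{The zeros near a typical point}
Let $\Zt$ be the multiset of $z$ for which $s_z$ is a nontrivial zero. It is invariant under complex conjugation, because $s_{\bar z}=1-\overline{s_z}$. Its real points correspond to zeros on the critical line.

Fix a large $H$. Implied constants do not depend on $H$ unless indicated, but terms $o(1)$ may. We say that a property of $t\in[T,2T]$ holds \emph{typically} if it fails on a set of mass $O(H^{-1/100})+o(1)$.

\begin{lem}\label{typical}
The following hold typically.
\begin{enumerate}
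\item[(i)] Every $z\in\Zt$ satisfies $|\Im z|\le(H+|\Re z|)^{3/8}$.
\item[(ii)] For every $R\ge H$, the number of $z\in\Zt$ with $|z|\le R$ is $O(R^{1.01})$.
\item[(iii)] Every zero $\rho=s_z$ with $|\Re z|\le H$ satisfies $\nu(\rho)\ll_H1$ and
\[
v-O_H(1)\le(\cL(\rho)+\cC(\rho))\sqrt V\le v+D+O_H(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
If (i) fails, there is a point $x-iy\in\Zt$ with $y>H^{3/8}$ and $|x|<y^{8/3}$. The corresponding zero has $|\g-t|\le L^2$. By Carlson's estimate $N(\sigma,T)\ll T^{4\sigma(1-\sigma)+\e}$ \cite[Theorem 9.17]{Tit}, zeros with $\beta\ge\frac35$ account for a set of $t$ of measure $O(T^{0.97})$, and hence of mass $o(1)$.

If $\beta<\frac35$, choose a power of two $R$ with $R\le y<2R$. The disc of radius $R/2$ about $x-iy$ lies in the box $|x'|\le8R^{8/3}$, $R/2\le y'\le5R/2$, and this box lies in $\mathcal R$. By subharmonicity, the integral of $|\zeta M-1|^2$ over the box is $\gg R^2$. By \eqref{moll}, this happens on a set of mass $\ll R^{-2}R^{11/3}R^{-2}=R^{-1/3}$. Summing over $R\gg H^{3/8}$ proves (i).

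Put $z_0=-iH$ and $f(z)=\zeta(s_z)M(s_{z_0})$. By Lemma~\ref{zeta} and Markov's inequality, typically
\[
|f(z_0)-1|\le\tfrac12,\qquad|\zeta(s_{z_0})|\le H^Ce^{v+D},\qquad|M(s_{z_0})|\le H^Ce^{-v}.
\]
Consequently
\begin{equation}\label{centre}
v-O_H(1)\le-\log|M(s_{z_0})|\le v+D+O_H(1).
\end{equation}

For $8H\le R\le L/100$, let $J(R)$ be the mean of $\log^+|f|$ on the circle $|z-z_0|=R$. At points of the circle with $\Im z>0$, the functional equation gives $|f(z)|\le e^{O(R)}|f(\bar z)|$. So \eqref{size} shows that $\langle\log^+|f(z)|\rangle\ll R+\log^+(1/|\Im z|)$ on the circle, whence $\langle J(R)\rangle\ll R$. Typically, then, $J(R)\le R^{1.01}$ simultaneously for all $R=2^jH$ in this range. Jensen's formula now gives (ii) for $R\le L/1000$. For larger $R$, the classical bound $N(u+1)-N(u)\ll\log(u+2)$ shows that the count is $O(R\log R)$.

The mean of $|\log|f||$ on $|z-z_0|=8H$ is at most $2J(8H)+\log2\ll_H1$, and $f$ has $O_H(1)$ zeros inside this circle. By the Poisson--Jensen formula,
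\[
\log|f(z)|=-\sum_{z'\in\Zt}\log^+\frac1{|z-z'|}+O_H(1)\qquad(|z|\le2H).
\]
By (i), each zero $\rho=s_{z_1}$ in (iii) has $|z_1|<2H$, and by (ii) we have $m_\rho\le\nu(\rho)\ll_H1$. Subtract $m_\rho\log|z-z_1|$ from both sides and let $z\to z_1$. Since $\log\g=L+O(1)$, the result is
\[
(\cL(\rho)+\cC(\rho))\sqrt{\tfrac12\log\log\g}=-\log|M(s_{z_0})|+O_H(1).
\]
As $\frac12\log\log\g=V+O(1/L)$, assertion (iii) follows from \eqref{centre}.
\end{proof}

\subsection{The explicit formula}
For an entire function $w$ with $\widehat w\in C_c^\infty(\mathbb R)$, put
\[
S_w(\xi)=\sum_{z\in\Zt}w(z)e(-\xi z).
\]

\begin{lem}\label{pair}
Fix such a $w$, with $\widehat w$ supported in $[-\theta,\theta]$ and $0<\theta<\frac12$. Fix also a finite sum $g(t)=\sum_jg_je(j\alpha t)$. Then, uniformly for $|\xi|\le1-2\theta$,
\begin{align*}
\big\langle g\cdot(S_w(\xi)-\widehat w(\xi))\big\rangle&=o(1),\\
\big\langle g\cdot|S_w(\xi)-\widehat w(\xi)|^2\big\rangle&=g_0\int|u|\,|\widehat w(\xi+u)|^2du+o(1).
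\end{align*}
\end{lem}

\begin{proof}
In this proof constants may depend on $w$ and $g$. The Guinand--Weil formula (see \cite[Theorem 5.12]{IK}), applied to $f(z)=w(z)e(-\xi z)$, states unconditionally that
\[
S_w(\xi)=\sum_{s_z\in\{0,1\}}f(z)+\frac1L\int f(x)\,\Omega\Big(t+\frac{2\pi x}L\Big)dx-\Sigma(t).
\]
Here $\Omega(u)=\Re\frac{\G'}{\G}(\frac14+\frac{iu}2)-\log\pi=\log(2+|u|)+O(1)$ and
\[
\Sigma(t)=\sum_{n\le T^{1-\theta}}\frac{\Lambda(n)}{L\sqrt n}\Big(\widehat w\Big(\xi+\frac{\log n}L\Big)n^{-it}+\widehat w\Big(\xi-\frac{\log n}L\Big)n^{it}\Big).
\]
By the rapid decay of $f$, we get $S_w(\xi)-\widehat w(\xi)=-\Sigma(t)+O(1/L)$.

Choose $X=T^{o(1)}$ exceeding $L$, $\|A^2\|$ and the height of $A^2$. Write $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0$ consists of the terms with $n\le X^{10}$. In the random model $\Sigma_0$ has $b_p\ll(\log p)/L$ for $p\le X^{10}$ and $b_p=0$ otherwise, so $\cN(L\Sigma_0/\log X)\ll1$. By \eqref{short} and \eqref{Aexp}, $\langle|\Sigma_0|^2\rangle=o(1)$. By the Cauchy--Schwarz inequality, it now suffices to prove the two formulas for $-\Sigma_1$.

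The function $g(t)A(t)^2/\Psi$ is a combination of exponentials $e^{i\lambda t}$ with $|\lambda|\le2\log X$, and the absolute values of its coefficients have sum $O(X^2)$. Against each such exponential, $\Sigma_1$ has mean $O(T^{-1/2})$ over $[T,2T]$. The terms of $|\Sigma_1|^2$ involving $(nn')^{\pm it}$ have total mean $O(T^{-\theta})$.

Consider next the terms involving $(n/n')^{\pm it}$, where $n\ne n'$ are prime powers of dyadic sizes $Q$ and $Q'$. Each ratio $n/n'$ arises from $O(L)$ pairs, and the logarithms of distinct ratios are $\gg1/QQ'$ apart. These terms therefore contribute
\[
\ll\frac1{\sqrt{QQ'}}\sum_{n\ne n'}\min\Big(1,\frac1{T|\lambda\pm\log(n/n')|}\Big)\ll\frac L{\sqrt{QQ'}}\Big(1+\frac{QQ'L}T\Big).
\]
The sum over $Q$ and $Q'$ is $\ll L^4(X^{-10}+T^{-\theta})$. All these errors are still $o(1)$ after multiplication by $X^2$. There remains the diagonal
\[
\langle g\rangle\sum_{n>X^{10}}\frac{\Lambda(n)^2}{L^2n}\sum_\pm\Big|\widehat w\Big(\xi\pm\frac{\log n}L\Big)\Big|^2,
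\]
which gives the stated main term by \eqref{basic} and the prime number theorem.
\end{proof}

Let $K=H^{2/5}$ and $H_\pm=H\pm H^{9/10}$, and take
\[
w_\pm(z)=\frac1K\int_{-H_\pm}^{H_\pm}k\Big(\frac{z-u}K\Big)du .
\]
Then $0\le w_\pm\le1$ on $\mathbb R$ and $\widehat w_\pm$ is supported in $[-1/K,1/K]$. Also $\int|\widehat w_\pm|^2\le\widehat w_\pm(0)=2H_\pm$. By Lemma~\ref{pair} and Chebyshev's inequality, typically
\begin{equation}\label{trace}
S_{w_\pm}(0)=2H+O(H^{9/10}).
\end{equation}

Suppose that $t$ satisfies \eqref{trace} and the conclusions of Lemma~\ref{typical}, and let $z=x+iy\in\Zt$. If $|x|>H_\pm+H^{9/10}$, then $(|x|-H_\pm)/K\gg|x|^{1/2}$ and $y\ll|x|^{3/8}$. Hence \eqref{kernel} gives $w_\pm(z)e^{2\pi|y|}\ll\exp(-c|x|^{2/5})$, and by Lemma~\ref{typical}(ii),
\begin{equation}\label{far}
\sum_{|x|>H_\pm+H^{9/10}}|w_\pm(z)|e^{2\pi|y|}\ll1 .
\end{equation}
There are $O(H^{1.01})$ other points. For them $w_\pm(z)=w_\pm(x)+O(H^{3/8}/K)$, since $w_\pm'\ll1/K$ in the strip $|\Im z|\le K$. Moreover, $w_+(x)=1+O(1/H)$ for $|x|\le H$. Let $n(t)$ be the number of points of $\Zt$ in the \emph{window} $|\Re z|\le H$. We conclude that
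\[
S_{w_-}(0)-O(H^{0.99})\le n(t)\le S_{w_+}(0)+O(H^{0.99}),
\]
and so
\begin{equation}\label{count}
n(t)=2H+O(H^{0.99}).
\end{equation}

\subsection{Isolated zeros}
Fix $0<\delta<1$, and a bounded, real, even function $\eta$ with compact support in $(-\frac12,\frac12)$ and $\int\eta^2=1$. Put
\[
q=\eta^2*\eta^2,\qquad\kappa(\eta)=q(0)+\int|\xi|q(\xi)\,d\xi .
\]
We can make $\kappa(\eta)$ arbitrarily close to $2-C_0$ by taking for $\eta^2$ a normalized truncation of the Montgomery--Taylor function $F(u)=\cos(\sqrt2u)/(\sqrt2\sin(1/\sqrt2))$. Indeed, $F(u)+\int_{-1/2}^{1/2}|u-u'|F(u')\,du'$ is even and has second derivative zero on $[-\frac12,\frac12]$, so it is identically $F(\frac12)+\frac12=2-C_0$ there. We assume that $\kappa(\eta)\le2$, and that $H$ is so large that $q$ is supported in $|\xi|\le1-2/K$.

Following~\cite{Lam}, let $f_z(u)=\eta(u)e(-zu)$, so that $(f_z,f_{\bar z})=1$ and $\|f_z\|_2\le e^{\pi|\Im z|}$. With $w=w_-$, define a trace class operator on $L^2(-\frac12,\frac12)$ by
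\[
\cT\phi=\sum_{z\in\Zt}w(z)\,(\phi,f_{\bar z})\,f_z .
\]
It is self-adjoint by the symmetry of $\Zt$, and its kernel is $\eta(u)\eta(u')S_w(u-u')$. Its trace and Hilbert--Schmidt norm are thus given by
\[
\tr\cT=S_w(0),\qquad\|\cT\|_{\mathrm{HS}}^2=\int q(\xi)|S_w(\xi)|^2d\xi .
\]
Since $0\le q\le q(0)$ and $\int q=1$, Lemma~\ref{pair} shows that for $g\ge0$,
\begin{equation}\label{HS}
\big\langle g\,\|\cT\|_{\mathrm{HS}}^2\big\rangle\le2Hg_0\big(\kappa(\eta)+1/K\big)+o(1).
\end{equation}

Let $n^*(t)$ be the number of simple real points of $\Zt$ in the window whose distance from every other point of $\Zt$ exceeds $\delta$.

\begin{lem}\label{iso}
If $t$ satisfies \eqref{trace} and the conclusions of Lemma~\ref{typical}, then
\[
n^*(t)\ge4H-\|\cT\|_{\mathrm{HS}}^2-O(\delta^2H+H^{0.99}).
\]
\end{lem}

\begin{proof}
Consider the $n=n(t)$ points in the window, treating the copies of a multiple point as different points. Call a real one \emph{isolated} if no other of these $n$ points is within distance $\delta$ of it, and let $n_1$ be the number of isolated points. At most one isolated point lies within $\delta$ of each end of the window, so $n_1\le n^*(t)+2$.

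Choose a maximal family of disjoint pairs of real points of the window at distance at most $\delta$. Let $\mathcal U$ consist of one point from each pair, together with all points of the window with $\Im z>0$. Then $|\mathcal U|\le(n-n_1)/2$. By maximality and symmetry, every real point of the window that is not isolated lies within $2\delta$ of a point of $\mathcal U$.

Let $\Pi_1$ be the orthogonal projection onto the span of the $f_z$ with $z\in\mathcal U$. Let $\Pi_2$ be the projection onto the span of these and of the $f_x$ with $x$ isolated. Put $B=\Pi_1+\Pi_2$ and $B'=2-B$. Then
\[
\|B\|_{\mathrm{HS}}^2\le4|\mathcal U|+n_1\le2n-n_1 .
\]
Also $0\le B'\le2$, and $B'f_z=0$ for $z\in\mathcal U$. We now estimate the terms of
\[
\tr(B'\cT)=\sum_{z\in\Zt}w(z)\,(B'f_z,f_{\bar z}).
\]
A nonreal point of the window contributes zero, since $B'$ is self-adjoint and annihilates one of $f_z$ and $f_{\bar z}$. An isolated point contributes at most $1$. For any other real point $x$ of the window, choose $z\in\mathcal U$ with $|x-z|\le2\delta$; then $(B'f_x,f_x)\le2\|f_x-f_z\|_2^2\ll\delta^2$. The points outside the window contribute $O(1)$ in total, by \eqref{far}. Hence $\tr(B'\cT)\le n_1+O(\delta^2n+1)$.

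Since $\|\cT-B\|_{\mathrm{HS}}^2\ge0$, it follows that
\[
\|\cT\|_{\mathrm{HS}}^2\ge4\tr\cT-2\tr(B'\cT)-\|B\|_{\mathrm{HS}}^2\ge4S_w(0)-2n-n_1-O(\delta^2n+1).
\]
The lemma now follows from \eqref{trace} and \eqref{count}.
\end{proof}

\subsection{Completion of the proof}
Fix a closed interval $I'$ in the interior of $I$. Let $\mathcal G$ be the set of $t\in[T+1,2T-1]$ that satisfy \eqref{trace} and the conclusions of Lemma~\ref{typical}, and for which $\{\alpha t\}\in I'$ and $A(t)^2\le1+1/H$. By \eqref{basic} and Weyl's criterion, $\mathcal G$ has mass at least $|I'|-O(H^{-1/100})-o(1)$. For $f\ge0$ we have
\[
\int_{\mathcal G}f(t)\,dt\ge\frac{T\Psi}{1+1/H}\,\langle\one_{\mathcal G}f\rangle .
\]
In \eqref{HS} choose $g$ so that $g(t)\ge\one_{I'}(\{\alpha t\})$ and $g_0\le|I'|+\delta$. Then \eqref{count} and Lemma~\ref{iso} give
\begin{align*}
\int_{\mathcal G}n(t)\,dt&\ge2HT\Psi\big(|I'|-O(H^{-1/100})-o(1)\big),\\
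\int_{\mathcal G}n^*(t)\,dt&\ge2HT\Psi\big((2-\kappa(\eta))|I'|-O(\delta+H^{-1/100})-o(1)\big).
\end{align*}
A given zero lies in the window for a set of $t$ of measure at most $4\pi H/L$. Dividing by $4\pi H/L$ therefore gives lower bounds for the numbers of zeros counted by $n(t)$, and by $n^*(t)$, for some $t\in\mathcal G$.

For large $T$, all these zeros have $T<\g\le2T$ and $\{\alpha\g\}\in I$. By Lemma~\ref{typical}(iii) they have $\nu(\rho)\le D$, and $(\cL(\rho)+\cC(\rho))\sqrt V$ lies in the interval \eqref{enlarged}. Those counted by $n^*(t)$ are simple and on the critical line. They also satisfy $\cC(\rho)\sqrt V\ll_{H,\delta}1$, so that $\cL(\rho)\sqrt V$ lies in \eqref{enlarged} as well.

Now let $T\to\infty$, then $H\to\infty$ and $\delta\to0$, and finally $|I'|\to|I|$ and $\kappa(\eta)\to2-C_0$. This proves Lemma~\ref{main}, and with it Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm2}}

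Choose $\rho$ at random as in Lemma~\ref{joint}, and put
\[
\vartheta(\rho)=\frac1{\sqrt{\frac12\log\log\g}}\,\log^+\frac1{d(\rho)\log\g}.
\]
We have $T^{1/2}<\g\le T$ with probability $1-o(1)$. So Hypothesis $\mathscr S$ says precisely that $\vartheta(\rho)\to0$ in probability. From the definitions,
\begin{equation}\label{sandwich}
\vartheta(\rho)\le\cC(\rho)\le\nu(\rho)\vartheta(\rho).
\end{equation}

Assume (i). There is then a function $\e(T)\to0$ such that $\vartheta(\rho)\le\e(T)$ with probability $1-o(1)$. Lemma~\ref{joint} with $\omega=\e^{-1/2}$ and \eqref{sandwich} show that $\cC(\rho)\to0$ in probability. Hence $(\{\alpha\g\},\cL(\rho))$ has the limit law of Lemma~\ref{joint}. The limiting distribution function is continuous, so the convergence is uniform over rectangles. This is (iii), and (iii) clearly implies (ii).

Assume (ii). Then $\cL(\rho)$ and $\cL(\rho)+\cC(\rho)$ both tend in distribution to the standard normal law. The nonnegative variable
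\[
\arctan(\cL(\rho)+\cC(\rho))-\arctan\cL(\rho)
\]
therefore has mean $o(1)$. For fixed $R,\e>0$ it is bounded below by a positive constant on the event $|\cL(\rho)|\le R$, $\cC(\rho)\ge\e$. This event thus has probability $o(1)$. Letting $R\to\infty$, we see that $\cC(\rho)\to0$ in probability, and (i) follows from \eqref{sandwich}.

Finally, assume $\mathscr H_\delta$. Suppose that $\rho$ is multiple, or lies off the critical line, or has $d(\rho)\le\lambda/\log T$. In each case its ordinate is within $\lambda/\log T$ of a neighbouring term of the sequence $(\g_n)$; in the second case this is because $1-\bar\rho$ has the same ordinate (an observation exploited in~\cite{GLSS}). The upper density of these zeros is $O(\lambda^\delta)$, and $\lambda$ is arbitrary. So $\mathscr S$ holds, and all but $o(N(T))$ zeros are simple and on the critical line. Statement (iii) then holds for $\G^*_{[a,b]}$ too.

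\section{Proof of Theorem~\ref{thm3}}

We combine Theorem~\ref{thm1} with a mean square argument in the spirit of Erd\H{o}s and Taylor~\cite{ET}.

\begin{lem}\label{metric}
For each large integer $j$ there is a set $E_j\subset\mathbb R$ whose intersection with any unit interval is covered by $O(j^6)$ intervals of length $2^{-j}$, and such that
\[
\sum_{\g\le T,\ \g\in\G_{[a,b]}}e(\alpha\g)\ll2^j
\]
uniformly for $\alpha\notin E_j$, $T\le2^j$ and $a<b$. The same bound holds for $\G^*_{[a,b]}$.
\end{lem}

\begin{proof}
List the $O(j2^j)$ zeros with $0<\g\le2^j$ twice, once in order of $\g$ and once in order of $\cL(\rho)$. Cut each list into $j$ consecutive blocks of size $O(2^j)$. Intersect each block of the first list with each block of the second, and in every intersection separate the simple critical zeros from the rest. This gives at most $2j^2$ cells. Each set of zeros in the statement differs from a union of cells by $O(2^j)$ elements.

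For a cell $\mathcal A$ let $S_{\mathcal A}(\alpha)=\sum_{\rho\in\mathcal A}e(\alpha\g)$. Let $E_j$ be the set on which $|S_{\mathcal A}|>2^j/j^2$ for some $\mathcal A$. The required bound holds off $E_j$.

There are $O(j)$ of our ordinates in each unit interval. Majorizing by a Fej\'er kernel, we therefore have $\int|S_{\mathcal A}|^2\ll j|\mathcal A|$ and $\int|S_{\mathcal A}'|^2\ll4^jj|\mathcal A|$ over any interval of length $2$. If $\alpha_1,\dots,\alpha_R$ are $2^{-j}$-spaced points of $E_j$ in a unit interval, then
\[
\frac{R\,4^j}{j^4}\le\sum_{\mathcal A}\sum_{r\le R}|S_{\mathcal A}(\alpha_r)|^2\le\sum_{\mathcal A}\int\big(2^j|S_{\mathcal A}|^2+2|S_{\mathcal A}S_{\mathcal A}'|\big)\ll j^24^j .
\]
Thus $R\ll j^6$, which gives the covering.
\end{proof}

Let $E$ be the set of numbers lying in infinitely many $E_j$. Since $\sum_jj^62^{-js}<\infty$ for every $s>0$, it has Hausdorff dimension zero. So does $\mathcal E=\bigcup_{\ell\ge1}\ell^{-1}E$. If $\alpha\notin\mathcal E$ and $\ell$ is a fixed positive integer, the sum of $e(\ell\alpha\g)$ over the terms $\g\le T$ of either sequence is $O(T)$ for large $T$. On the other hand, for admissible $[a,b]$ Theorem~\ref{thm1} gives
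\begin{equation}\label{many}
N_{[a,b]}(T)\ge N^*_{[a,b]}(T)\ge T(\log T)^{1-o(1)}.
\end{equation}
Theorem~\ref{thm3} follows by Weyl's criterion.

\section{Proof of Theorem~\ref{thm4}}

For large $j$, place $T\in(2^{j-1},2^j]$ in $\mathcal F$ if $\ell(\log T)/2\pi\in E_j$ for some positive integer $\ell\le j$. For a given $\ell$, the number $\ell(\log T)/2\pi$ ranges over an interval of length less than $\ell$. The part of $E_j$ in this interval is covered by $O(\ell j^6)$ intervals of length $2^{-j}$, and each corresponds to a set of $T$ of measure $O(1/\ell)$. Hence $\mathcal F\cap(2^{j-1},2^j]$ has measure $O(j^7)$, and $\mathcal F\cap[2,X]$ has measure $O((\log X)^8)$.

For fixed $\ell\ge1$ and large $T\notin\mathcal F$, Lemma~\ref{metric} and \eqref{many} give
\[
\sum_{\g\le T,\ \g\in\G_{[a,b]}}e\Big(\frac{\ell\g\log T}{2\pi}\Big)\ll T=o\big(N_{[a,b]}(T)\big),
\]
and likewise for $\G^*_{[a,b]}$. Weyl's criterion completes the proof.

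\begin{thebibliography}{99}

\bibitem{AF} Alp\"oge, L. and Furman, R.: \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.

\bibitem{ABR} Arguin, L.-P., Bourgade, P. and Radziwi\l\l, M.: \emph{The Fyodorov--Hiary--Keating conjecture. I}, arXiv:2007.00988.

\bibitem{Cic} \c{C}i\c{c}ek, F.: \emph{On the logarithm of the Riemann zeta-function near the nontrivial zeros}, Trans. Amer. Math. Soc. 374 (2021), 5995--6037.

\bibitem{CG} \c{C}i\c{c}ek, F. and Gonek, S. M.: \emph{The uniform distribution modulo one of certain subsequences of ordinates of zeros of the zeta function}, arXiv:2310.10119.

\bibitem{Ell} Elliott, P. D. T. A.: \emph{The Riemann zeta function and coin tossing}, J. Reine Angew. Math. 254 (1972), 100--109.

\bibitem{ET} Erd\H{o}s, P. and Taylor, S. J.: \emph{On the set of points of convergence of a lacunary trigonometric series and the equidistribution properties of related sequences}, Proc. London Math. Soc. (3) 7 (1957), 598--615.

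\bibitem{FGM} Fazzari, A., Gerspach, M. and Minelli, P.: \emph{Selberg's central limit theorem weighted by linear statistics of zeta zeros}, arXiv:2507.04150.

\bibitem{GLSS} Goldston, D. A., Lee, J., Schettler, J. and Suriajaya, A. I.: \emph{Pair correlation conjecture for the zeros of the Riemann zeta-function I: simple and critical zeros}, arXiv:2503.15449.

\bibitem{HH} Hagen, M. V. and Heap, W.: \emph{Asymptotics in Selberg's central limit theorem}, arXiv:2612.30998.

\bibitem{Hej} Hejhal, D. A.: \emph{On the distribution of $\log|\zeta'(\frac12+it)|$}, in Number Theory, Trace Formulas and Discrete Groups (Oslo, 1987), Academic Press, Boston, 1989, 343--370.

\bibitem{IK} Iwaniec, H. and Kowalski, E.: \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, Providence, RI, 2004.

\bibitem{Kna} Knausg{\aa}rd, K. M.: \emph{More than 83.9\% of the zeros of the Riemann zeta function are distinct and more than 67.35\% are simple and on the critical line}, arXiv:2610.08965.

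\bibitem{Lam} Lamzouri, Y.: \emph{A new proof that more than $2/3$ of the zeros of the Riemann zeta function are simple and on the critical line}, arXiv:2609.02882.

\bibitem{Mon} Montgomery, H. L.: \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. 24, Amer. Math. Soc., Providence, RI, 1973, 181--193.

\bibitem{Rad} Rademacher, H. A.: \emph{Fourier Analysis in Number Theory}, Symposium on harmonic analysis and related integral transforms, Cornell Univ., Ithaca, NY, 1956.

\bibitem{RS} Radziwi\l\l, M. and Soundararajan, K.: \emph{Selberg's central limit theorem for $\log|\zeta(\frac12+it)|$}, Enseign. Math. 63 (2017), 1--19; arXiv:1509.06827.

\bibitem{RS2} Radziwi\l\l, M. and Soundararajan, K.: \emph{Conditional lower bounds on the distribution of central values in families of $L$-functions}, Acta Arith. 214 (2024), 481--497.

\bibitem{Tit} Titchmarsh, E. C.: \emph{The Theory of the Riemann Zeta-function}, second edition, Oxford University Press, Oxford, 1986.

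\end{thebibliography}
\end{document}
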